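\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\te}{\widetilde{e}}
\newcommand{\tf}{\widetilde{f}}
\newcommand{\ov}{\overline}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}

\title{The Robinson--Schensted correspondence in infinite rank:\\ a proof without insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lecouvey showed that the crystal of a tensor power of the vector representation splits with the same multiplicities in types $A_\infty$, $B_\infty$, $C_\infty$ and $D_\infty$, and he obtained in each type a Robinson--Schensted correspondence on biwords. We give a short proof of these results, uniform in the four types. It rests on the basic properties of crystals of finite rank and needs no insertion algorithm and no plactic relation. The analogous decomposition of modules, asserted in the same paper, is false in types $B_\infty$, $C_\infty$ and $D_\infty$. We prove that it describes the socle of the tensor power, and that this socle carries the whole crystal.
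\end{abstract}

\section{Introduction}

The Robinson--Schensted correspondence matches the biwords on two totally ordered alphabets with the pairs $(P,Q)$ of semistandard tableaux of equal shape \cite{Fu}. When biwords are viewed as vertices of a crystal of type $A$, the tableau $Q$ names a connected component and $P$ gives a position in it \cite{DJM}, \cite{Sh}. For types $B_n$, $C_n$ and $D_n$ one has the tableaux of Kashiwara and Nakashima \cite{KN} and the insertion algorithms of \cite{LC}, \cite{LB}. There an insertion may shrink a tableau, and the correspondence on biwords is no longer bijective.

\medskip

\noindent Lecouvey \cite{L} found that this defect disappears in infinite rank. Let $\B$ be the crystal of the vector representation of type $A_\infty$, $B_\infty$, $C_\infty$ or $D_\infty$. Write $\B_\infty(\nu)$ for the crystal of tableaux of that type and of shape $\nu$, and $n_\nu$ for the number of standard tableaux of shape $\nu$. Then
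\begin{equation}\label{main}
\B^{\otimes\ell}\simeq\bigoplus_{|\nu|=\ell}\B_\infty(\nu)^{\oplus n_\nu}.
\end{equation}
His main combinatorial theorem \cite[Theorem 5.3.3]{L} says that $b\mapsto(P(b),Q(b))$ is a bijection from biwords to pairs of equal shape formed by a tableau of the given type and a semistandard tableau. The bi-crystal structure and the product rule for plactic Schur functions go with it. His proof constructs crystal bases for direct limits of modules, and then appeals to the insertion schemes, plactic relations and finite rank correspondences that are established type by type in \cite{LC} and \cite{LB}. Naito and Sagaki \cite{NS} later recovered the tensor product multiplicities from Littelmann's path model for extremal weight crystals. Heo \cite{He} identified the $\B_\infty(\nu)$ with extremal weight crystals of level zero.

\medskip

\noindent We prove (\ref{main}) and the correspondence, for the same maps $P$ and $Q$, directly from the tensor product rule. Raising a word in a very large rank never creates a large unbarred letter, and a highest weight word without large unbarred letters is just a standard tableau. This idea comes from \cite[Lemma 3.2.1]{L}, where it is a step in the study of modules, and the shift from one rank to the next is the crystal form of \cite[Lemma 3.2.3]{L}. A related raising argument in type $A$ appears in \cite[\S3.2]{Kw}. Our contribution is to put the idea in an exact form (Lemma \ref{key}) from which the correspondence follows at once, so that the modules, the insertion schemes and the plactic relations can all be dropped. No result of \cite{L}, \cite{LC} or \cite{LB} is used, and the classical correspondence is not assumed.

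\medskip

\noindent Theorem 3.2.4 of \cite{L} asserts (\ref{main}) for the modules themselves:
\begin{equation}\label{mod}
V^{\otimes\ell}\simeq\bigoplus_{|\nu|=\ell}V_\infty(\nu)^{\oplus n_\nu}.
\end{equation}
This statement cannot be proved as it stands, because \emph{it is false in types $B_\infty$, $C_\infty$ and $D_\infty$ for every $\ell\geq2$}. We prove it in type $A_\infty$ and disprove it in the other types. We also show, from the same lemma, that it becomes true in all types when $V^{\otimes\ell}$ is replaced by its socle. For Lie algebras, the failure of semisimplicity and the socle were found by Penkov and Styrkas \cite{PS}. That a proper socle can carry the whole crystal was observed by Kwon and Lee \cite{KL} for mixed tensors of type $A$.

\medskip

\noindent Section 2 fixes the definitions. The decomposition (\ref{main}) is proved in Section 3, and the correspondence with its consequences in Section 4. Section 5, which is not needed for these proofs, deals with (\ref{mod}). Results of \cite{L} are numbered as in its arXiv version.

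\section{Background}

\subsection{Crystals of words}

We use the alphabets of \cite{L}. In type $C_\infty$,
\[
\X=\{\cdots<\ov2<\ov1<1<2<\cdots\}.
\]
In type $B_\infty$ a letter $0$ is added between $\ov1$ and $1$. In type $D_\infty$ the letters $\ov1$ and $1$ are incomparable. In type $A_\infty$ only the barred letters are kept. The set of colors is $I=\{1,2,\dots\}$ in type $A_\infty$ and $I=\{0,1,2,\dots\}$ otherwise. The crystal $\B$ has vertex set $\X$. Its arrows of color $i\geq1$ are $\ov{i+1}\to\ov i$ and, except in type $A_\infty$, $i\to i+1$. Its arrows of color $0$ are
\[
\ov1\to0\to1\ \ (B_\infty),\qquad \ov1\to1\ \ (C_\infty),\qquad \ov2\to1\text{ and }\ov1\to2\ \ (D_\infty).
\]
The weights are $\wt(\ov j)=\delta_j$, $\wt(j)=-\delta_j$ and $\wt(0)=0$, where $\delta_1,\delta_2,\dots$ are the standard basis vectors.

The vertices of $\B^{\otimes\ell}$ are the words of length $\ell$. A word is \emph{barred} if all its letters are. Let $\varepsilon_i(w)$ and $\varphi_i(w)$ be the number of times $\te_i$ and $\tf_i$ can be applied to $w$. The tensor product rule reads
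\[
\tf_i(uv)=\begin{cases}(\tf_iu)v&\text{if }\varphi_i(u)>\varepsilon_i(v),\\ u(\tf_iv)&\text{otherwise,}\end{cases}
\qquad
\te_i(uv)=\begin{cases}(\te_iu)v&\text{if }\varphi_i(u)\geq\varepsilon_i(v),\\ u(\te_iv)&\text{otherwise.}\end{cases}
\]
In particular, an operator moves a single letter along an arrow of its color. For a barred word $w$ and $i\geq1$, the difference $\varphi_i(w)-\varepsilon_i(w)$ is the number of letters $\ov{i+1}$ minus the number of letters $\ov i$.

For $n\geq4$, let $\B_n$ be the crystal obtained by keeping the colors in $I_n=\{i\in I\mid i<n\}$ and the set $\X_n$ of letters between $\ov n$ and $n$. A word of $\B_n^{\otimes\ell}$ is \emph{$n$-highest} if it is killed by all $\te_i$ with $i\in I_n$. By the tensor product rule,
\begin{equation}\label{hw}
uv\text{ is $n$-highest}\iff u\text{ is $n$-highest and }\varepsilon_i(v)\leq\varphi_i(u)\text{ for all }i\in I_n.
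\end{equation}
Each connected component of $\B_n^{\otimes\ell}$ is the crystal of a finite dimensional irreducible module \cite[Theorems 1--3]{Ka}. We use this in the following form.
\begin{itemize}
\item[(K)] Each component of $\B_n^{\otimes\ell}$ has exactly one $n$-highest vertex, and it is reached from any vertex by operators $\te_i$, $i\in I_n$. If the $n$-highest vertices of two components have the same weight, there is a unique isomorphism between these components.
\end{itemize}

\subsection{Tableaux and biwords}

Partitions are written $\lambda_1\geq\lambda_2\geq\cdots$, and rows are numbered from the top. Let $\ST(\ell)$ be the set of standard tableaux with $\ell$ boxes. For $t\in\ST(\ell)$ of shape $\lambda$, let $r_j$ be the row containing $j$. For $n$ at least the number of rows, put
\[
[t]_n=\ov{n+1-r_1}\ \ \ov{n+1-r_2}\ \cdots\ \ov{n+1-r_\ell}.
\]
This word determines $t$ and has weight $\lambda^{[n]}=\sum_r\lambda_r\delta_{n+1-r}$.

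Fillings of a Young diagram are identified with their readings, taken column by column from right to left, each column from top to bottom. The filling of $\lambda$ whose row $r$ consists of letters $\ov{n+1-r}$ reads $[t_\lambda]_n$, for a standard tableau $t_\lambda$ of shape $\lambda$ that does not depend on $n$. The component $\B_n(\lambda)$ of this word is the set of Kashiwara--Nakashima tableaux of shape $\lambda$. The tableaux of infinite rank form $\B_\infty(\lambda)=\bigcup_n\B_n(\lambda)$. From their explicit description \cite{KN} we need only the simplest cases: a barred word of length $k$ lies in $\B_\infty(k)$ if and only if it is weakly decreasing, and in $\B_\infty(1^k)$ if and only if it is strictly increasing.

If the component of $w$ in $\B_n^{\otimes\ell}$ has highest weight $\lambda^{[n]}$, then $P_n(w)$ is the image of $w$ under the isomorphism from this component to $\B_n(\lambda)$. This is the tableau that the algorithms of \cite{LC} and \cite{LB} compute. As in \cite{L}, we set $P(w)=P_n(w)$ for $n$ large. We shall see that this value does stabilize.

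The crystal of biwords is
\[
\W=\bigsqcup_\tau\B_\infty(\tau_1)\otimes\B_\infty(\tau_2)\otimes\cdots,
\]
where $\tau$ runs over the finitely supported sequences of nonnegative integers. The vertex $b=R_1\otimes R_2\otimes\cdots$ stands for the biword with $y_k$ above each letter of the row $R_k$, the second alphabet being $\mathcal Y=\{y_1<y_2<\cdots\}$. One sets $P(b)=P(R_1R_2\cdots)$. The tableau $Q(b)$ has $y_k$ in the boxes that belong to the shape of $P(R_1\cdots R_k)$ but not to that of $P(R_1\cdots R_{k-1})$.

\section{Decomposition of the crystal $\B^{\otimes\ell}$}

\subsection{Highest weight words}

Call a word \emph{$m$-bounded} if it contains none of the unbarred letters $m+1,m+2,\dots$. Each $\te_i$ replaces a letter by a smaller one, so it preserves this property.

\begin{lemma}\label{key}
Let $m\geq4$ and $n\geq m+\ell$. The $m$-bounded $n$-highest words of $\B_n^{\otimes\ell}$ are exactly the words $[t]_n$ with $t\in\ST(\ell)$.
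\end{lemma}

\begin{proof}
We use induction on $\ell$, the case $\ell=0$ being trivial. By (\ref{hw}), the words we seek are the $[s]_nx$, where $s\in\ST(\ell-1)$ and $x\in\X_n$ is an $m$-bounded letter such that
\[
\varepsilon_i(x)\leq\varphi_i([s]_n)\quad\text{for all }i\in I_n.
\]

If $x$ is not barred, an arrow of some color $i<m$ ends at $x$. But every letter of $[s]_n$ is a $\ov j$ with $j\geq n-\ell+2\geq m+2$, and the only arrow leaving such a letter has color $j-1>m$. So $\varphi_i([s]_n)=0$ and the condition fails.

Now let $x=\ov{n+1-r}$, and let $\mu$ be the shape of $s$. For $r=1$ the condition is empty. For $r>1$ it only concerns the color $i=n+1-r$, and it reads $1\leq\mu_{r-1}-\mu_r$. Thus it says precisely that a box can be added to row $r$ of $s$.
\end{proof}

\subsection{Connected components}

Let $t\in\ST(\ell)$ have shape $\lambda=(\lambda_1,\dots,\lambda_p)$. Then
\begin{equation}\label{shift}
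[t]_n=\tf_n^{\,\lambda_1}\,\tf_{n-1}^{\,\lambda_2}\cdots\tf_{n+1-p}^{\,\lambda_p}\,[t]_{n+1}.
\end{equation}
Indeed, the factor of color $i=n+1-r$ acts on a barred word with $\lambda_r$ letters $\ov{i+1}$ and no letter $\ov i$, so it turns all these letters into $\ov i$.

For $n\geq\ell+4$, let $\Gamma_n(t)$ be the component of $[t]_n$ in $\B_n^{\otimes\ell}$. By (\ref{shift}) we have $\Gamma_n(t)\subset\Gamma_{n+1}(t)$. Put $\Gamma(t)=\bigcup_n\Gamma_n(t)$, so that $\B_\infty(\lambda)=\Gamma(t_\lambda)$.

\begin{theorem}\label{dec}
In each of the four types:
\begin{enumerate}
\item the map $t\mapsto\Gamma(t)$ is a bijection from $\ST(\ell)$ to the set of connected components of $\B^{\otimes\ell}$;
\item if $t$ has shape $\lambda$, then $P$ is well defined on $\Gamma(t)$ and is an isomorphism of crystals $\Gamma(t)\to\B_\infty(\lambda)$;
\item if $w\in\Gamma(t)$, its prefix of length $j$ lies in $\Gamma(t^{(j)})$, where $t^{(j)}$ is the subtableau of $t$ with entries $1,\dots,j$.
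\end{enumerate}
In particular (\ref{main}) holds.
\end{theorem}

\begin{proof}
1. Each $\Gamma(t)$ is connected and stable under all the operators. The words $[t]_n$ are distinct and $n$-highest, so the $\Gamma(t)$ are disjoint by (K). Any word $w$ lies in some $\B_m^{\otimes\ell}$. Raise it to an $n$-highest word, with $n=m+\ell$. The result is $m$-bounded, so it is some $[t]_n$ by Lemma \ref{key}. Hence $w\in\Gamma(t)$.

2. The isomorphism $P_n\colon\Gamma_n(t)\to\Gamma_n(t_\lambda)$ sends $[t]_n$ to $[t_\lambda]_n$. So does $P_{n+1}$, because the operator in (\ref{shift}) depends only on $\lambda$. Both maps commute with the operators whose color is in $I_n$, so they agree on $\Gamma_n(t)$. Their union over $n$ is the required isomorphism.

3. This is true for $w=[t]_n$. An operator applied to $w$ either acts on the prefix or leaves it unchanged.
\end{proof}

\section{Robinson--Schensted correspondences and bi-crystals}

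\subsection{The correspondence on biwords}

Let $\mathrm{SST}(\lambda)$ be the set of semistandard tableaux of shape $\lambda$ on $\mathcal Y$.

\begin{theorem}\label{RS}
In each of the four types, the map
\[
\mathrm{RS}\colon\W\longrightarrow\bigsqcup_\lambda\B_\infty(\lambda)\times\mathrm{SST}(\lambda),\qquad b\longmapsto(P(b),Q(b))
\]
is a bijection. It commutes with the operators $\te_i$ and $\tf_i$, which act on the right-hand side through the first factor.
\end{theorem}

\begin{proof}
Fix $\tau$, with sum $\ell$, and cut $1,\dots,\ell$ into consecutive blocks of sizes $\tau_1,\tau_2,\dots$. The subset $\B_\infty(\tau_1)\otimes\B_\infty(\tau_2)\otimes\cdots$ of $\B^{\otimes\ell}$ is stable under all the operators. It is therefore the union of those $\Gamma(t)$ for which it contains $[t]_n$. Since $[t]_n$ is barred, these are the $t$ whose row indices $r_j$ weakly decrease along each block.

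For such a $t$, two entries of a block never share a column. Replacing the entries of the $k$-th block by $y_k$ thus gives a semistandard tableau $Q_t$ of content $\tau$. Every semistandard tableau of content $\tau$ comes from exactly one such $t$: number its letters $y_1$ from left to right, then its letters $y_2$, and so on.

By parts 2 and 3 of Theorem \ref{dec}, we have $Q(b)=Q_t$ for every $b\in\Gamma(t)$, and RS maps $\Gamma(t)$ isomorphically onto $\B_\infty(\lambda)\times\{Q_t\}$, where $\lambda$ is the shape of $t$. Taking the union over $t$ and $\tau$ proves the theorem.
\end{proof}

\begin{example}
In type $C_\infty$, the operators $\te_0,\te_1,\te_1,\te_0$ lead from $w=1\,\ov1\,1\,\ov1$ to $\ov2\,\ov2\,\ov1\,\ov1=[t]_2$, where $t$ has rows $12$ and $34$. Following the same path backwards from $[t_{(2,2)}]_2=\ov2\,\ov1\,\ov2\,\ov1$ gives $P(w)=1\,2\,\ov2\,\ov1$. This is the tableau with rows $\ov2\,1$ and $\ov1\,2$, as found in \cite[\S5.3]{L}.
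\end{example}

\noindent\textbf{Remarks.}

\noindent(i) Transport to $\W$, by RS, the usual type $A$ operators on the sets $\mathrm{SST}(\lambda)$. They commute with the $\te_i$ and $\tf_i$, since the two families act on different factors. This is the bi-crystal structure of \cite[Theorem 5.3.4]{L}.

\noindent(ii) Replace the rows $\B_\infty(\tau_k)$ by the columns $\B_\infty(1^{\tau_k})$. The condition on $t$ is then that the $r_j$ strictly increase along each block, and the $Q_t$ are exactly the fillings whose transpose is semistandard (number equal letters from top to bottom). The same proof gives the dual correspondence and its bi-crystal \cite[Theorems 5.3.5 and 5.3.6]{L}.

\subsection{Littlewood--Richardson rule and plactic Schur functions}

\begin{corollary}\label{LR}
In each of the four types, $\B_\infty(\lambda)\otimes\B_\infty(\mu)\simeq\bigoplus_\nu\B_\infty(\nu)^{\oplus c_{\lambda,\mu}^\nu}$, where the $c_{\lambda,\mu}^\nu$ are the Littlewood--Richardson coefficients.
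\end{corollary}

\begin{proof}
Let $n\geq|\lambda|+|\mu|+4$. The tensor product is the union of those $\Gamma(t)$ for which it contains $[t]_n$. The operator $\te_0$ kills barred words, and the other $\te_i$ act on them as in type $A$. By Lemma \ref{key}, each of the two factors of $[t]_n$ is therefore raised to a word $[s]_n$, with $s$ independent of the type. So the condition on $t$ is that $[t]_n\in\B_n(\lambda)\otimes\B_n(\mu)$, and it is the same in all types. In type $A$, the solutions of shape $\nu$ are the highest vertices of weight $\nu^{[n]}$ in this product. Their number is the $\mathfrak{gl}_n$ multiplicity $c_{\lambda,\mu}^\nu$.
\end{proof}

The relation $P(w)=P(w')$ is a congruence on words, since a tensor product of isomorphisms is an isomorphism. The quotient is the plactic monoid. (Its presentation by relations of length three is given in \cite{L}; we neither use nor reprove it.) Its classes are finite by Theorem \ref{dec}, so the formal sums $\mathbf S_\lambda=\sum_{T\in\B_\infty(\lambda)}T$ can be multiplied. Theorem \ref{dec} and Corollary \ref{LR} give
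\[
\mathbf S_\lambda\mathbf S_\mu=\sum_{w\in\B_\infty(\lambda)\otimes\B_\infty(\mu)}P(w)=\sum_\nu c_{\lambda,\mu}^\nu\mathbf S_\nu .
\]
The $\mathbf S_\lambda$ have disjoint supports, so they span a copy of the ring of symmetric functions. This is \cite[Theorem 6.1.1]{L}.

\section{The modules $V^{\otimes\ell}$}

\subsection{Notation}

Let $U=\bigcup_nU_n$ be the quantum group over $\mathbb Q(q)$, where $U_n$ is generated by the $e_i,f_i,K_i^{\pm1}$ with $i\in I_n$. The coproduct is
\[
\Delta(e_i)=e_i\otimes K_i^{-1}+1\otimes e_i,\qquad\Delta(f_i)=f_i\otimes1+K_i\otimes f_i.
\]
The vector representation $V=\bigcup_nV_n$ has basis $(v_x)_{x\in\X}$. The generators $e_i$ and $f_i$ move the $v_x$ along the arrows of color $i$, with coefficient $1$ when $i\geq1$. Let $V_n(\lambda)$ be the irreducible $U_n$-module of highest weight $\lambda^{[n]}$. For large $n$ it embeds in $V_{n+1}(\lambda)$, uniquely up to a scalar, and $V_\infty(\lambda)$ is defined as the direct limit. Being an increasing union of irreducible $U_n$-modules, it is an irreducible $U$-module. The socle of a module is the sum of its irreducible submodules.

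Write $v_w=v_{x_1}\otimes\cdots\otimes v_{x_\ell}$ for $w=x_1\cdots x_\ell$. Let $L$ be the lattice spanned by the $v_w$ over the ring of rational functions regular at $q=0$. We identify $w$ with the class of $v_w$ in $L/qL$. By \cite[Theorems 1--3]{Ka}, the pair $(L\cap V_n^{\otimes\ell},\B_n^{\otimes\ell})$ is a crystal basis, isomorphic to a direct sum of crystal bases of irreducible modules. Hence:
\begin{itemize}
\item[(K$'$)] Each $n$-highest word $h$ lifts to a highest weight vector $u\in L\cap V_n^{\otimes\ell}$. For any such lift, the image of $L\cap U_nu$ in $L/qL$ has the component of $h$ in $\B_n^{\otimes\ell}$ as a basis.
\end{itemize}
For the second assertion, note that the image contains this component, which has $\dim U_nu$ elements.

\subsection{The socle}

\begin{theorem}\label{socle}
For $t\in\ST(\ell)$ of shape $\lambda$, there are submodules $V(t)\simeq V_\infty(\lambda)$ of $V^{\otimes\ell}$ with the following properties.
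\begin{enumerate}
\item The image of $L\cap V(t)$ in $L/qL$ has basis $\Gamma(t)$.
\item $\soc V^{\otimes\ell}=\bigoplus_tV(t)\simeq\bigoplus_{|\nu|=\ell}V_\infty(\nu)^{\oplus n_\nu}$.
\item In type $A_\infty$ the socle is all of $V^{\otimes\ell}$. In the other types it is a proper submodule for every $\ell\geq2$, so (\ref{mod}) fails.
\end{enumerate}
\end{theorem}

\begin{proof}
1. We follow the construction of \cite[\S3.2]{L}. Put $N=\ell+4$ and lift $[t]_N$ to a highest weight vector $u_{t,N}$ as in (K$'$). The coordinates of its weight add up to $\ell$, so it is a combination of barred tensors. For $n\geq N$, define $u_{t,n}$ by replacing each $\ov j$ with $\ov{j+n-N}$. This substitution carries the action of $e_i$ to that of $e_{i+n-N}$ for $i\geq1$, and the $e_i$ with $i\leq n-N$ kill all the letters that occur. So $u_{t,n}$ is a highest weight vector for $U_n$ lifting $[t]_n$.

The argument for (\ref{shift}) also gives, with divided powers,
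\[
u_{t,n}=f_n^{(\lambda_1)}\cdots f_{n+1-p}^{(\lambda_p)}u_{t,n+1}.
\]
Indeed, $f_i^{(k)}$ sends $v_{\ov{i+1}}^{\otimes k}$ to $v_{\ov i}^{\otimes k}$, and the other factors present are killed by $f_i$ and fixed by $K_i$. Thus the modules $V_n(t)=U_nu_{t,n}\simeq V_n(\lambda)$ increase with $n$. Their union $V(t)$ is isomorphic to $V_\infty(\lambda)$, and (K$'$) gives assertion 1.

2. The sum is direct because the highest weight vectors $u_{t,n}$ are linearly independent. It remains to show that it meets every nonzero submodule $S$. Take $0\neq v\in S\cap V_m^{\otimes\ell}$ and $n=m+\ell$. Let $H\subset V_n^{\otimes\ell}$ be the space of combinations of $m$-bounded tensors that are killed by all $e_i$, $i\in I_n$. Applying these $e_i$ to $v$ for as long as the result is nonzero, we reach a nonzero vector of $S\cap H$.

The image of $L\cap H$ in $L/qL$ has dimension $\dim H$ and is killed by the $\te_i$, $i\in I_n$. Each $\te_i$ is injective on the words it does not kill, so this image lies in the span of the $m$-bounded $n$-highest words. By Lemma \ref{key} these are the $[t]_n$. Hence the $u_{t,n}$ form a basis of $H$, and $H\subset\bigoplus_tV(t)$.

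3. In type $A_\infty$ all words are barred, so the $\Gamma_n(t)$ exhaust $\B_n^{\otimes\ell}$. Comparing dimensions gives $V_n^{\otimes\ell}=\bigoplus_tV_n(t)$.

In the other types $V_n$ is irreducible and self-dual. So there is a nonzero $U_n$-linear map $c_n\colon V_n\otimes V_n\to\mathbb Q(q)$, unique up to a scalar. It is nondegenerate and pairs opposite weights, so we may normalize it by $c_n(v_{\ov1}\otimes v_1)=1$. By uniqueness $c_{n+1}$ extends $c_n$, and we obtain a $U$-linear map $c\colon V\otimes V\to\mathbb Q(q)$. The nonzero $U$-linear map $c\otimes\mathrm{id}\colon V^{\otimes\ell}\to V^{\otimes(\ell-2)}$ kills all barred tensors. It therefore kills the $u_{t,n}$, and with them the socle.
\end{proof}

The tensor product rule of \cite[Corollary 3.2.5]{L} is repaired in the same way.

\begin{corollary}
In each of the four types, $\soc\bigl(V_\infty(\lambda)\otimes V_\infty(\mu)\bigr)\simeq\bigoplus_\nu V_\infty(\nu)^{\oplus c_{\lambda,\mu}^\nu}$.
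\end{corollary}

\begin{proof}
Let $\ell=|\lambda|+|\mu|$ and $n=\ell+4$. For $|\nu|=\ell$, let $H_\nu\subset V^{\otimes\ell}$ be the space of $U_n$-highest weight vectors of weight $\nu^{[n]}$. They are combinations of barred tensors on $\X_n$. By the proof above, $H_\nu$ has as a basis the $u_{t,n}$ with $t$ of shape $\nu$.

Take $s$ and $s'$ of shapes $\lambda$ and $\mu$, and put $S=V(s)\otimes V(s')$. The socle of $S$ is $S\cap\bigoplus_tV(t)$. It is thus a sum of modules $V_\infty(\nu)$ with $|\nu|=\ell$, of multiplicities $\dim(S\cap H_\nu)$. By (K$'$) and the proof of Corollary \ref{LR}, the subspace $V_n(s)\otimes V_n(s')$ already contains $c_{\lambda,\mu}^\nu$ independent vectors of $H_\nu$. Now let $s$ and $s'$ run over all standard tableaux of these two sizes. The sum of the modules $S$ is direct, and the lower bounds add up to $\sum n_\lambda n_\mu c_{\lambda,\mu}^\nu=n_\nu=\dim H_\nu$. So they are all equalities.
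\end{proof}

\noindent\textbf{Remarks.}

\noindent(i) Theorems \ref{dec} and \ref{socle} give $L=(L\cap\soc V^{\otimes\ell})+qL$. The socle is thus dense for the $q$-adic topology, which explains why the crystal does not detect the failure of (\ref{mod}). In type $C_\infty$, for instance,
\[
c(v_{\ov j}\otimes v_j)=(-q)^{1-j},\qquad c(v_j\otimes v_{\ov j})=-(-q)^{1+j},
\]
and $v_{\ov1}\otimes v_1$ is the limit of the vectors $v_{\ov1}\otimes v_1-(-q)^{j-1}v_{\ov j}\otimes v_j$ of $\ker c$.

\noindent(ii) The gap in \cite{L} lies in the proof of its Lemma 3.2.2. A direct sum decomposition of $V_n^{\otimes\ell}$ is there intersected with $V_m^{\otimes\ell}$ one summand at a time, but these intersections need not span $V_m^{\otimes\ell}$.

\end{document}
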